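\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\LL}{\Lambda}
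\newcommand{\Lalg}{L_{p,\chi}^{\mathrm{alg}}}
\newcommand{\LKatz}{L_{p,\chi}^{\mathrm{Katz}}}
\newcommand{\Leo}{\ensuremath{(\mathbf{Leo}_\chi)}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Euler factors and exceptional zeros]{Euler factors and exceptional zeros of algebraic Katz $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Katz $p$-adic $L$-functions, exceptional zeros, Selmer complexes, Fitting ideals}

\begin{abstract}
B\"uy\"ukboduk and Sakamoto determined the total order of vanishing at the trivial character of the algebraic Katz $p$-adic $L$-function of a CM field, assuming the $\Sigma$-Leopoldt conjecture for the upper bound. Their proof passes through $p$-adic heights and $\mathcal L$-invariants. We give a short proof that uses only Poitou--Tate duality and classical algebraic number theory. Along a $\ZZ_p$-extension unramified outside $\Sigma$, the exceptional zeros split off as Euler factors, and the remaining factor is non-zero at the trivial character exactly when the $\chi$-part of the $\Sigma$-Leopoldt conjecture holds.
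\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, and choose embeddings $\iota_\infty\colon\overline{\QQ}\hookrightarrow\CC$ and $\iota_p\colon\overline{\QQ}\hookrightarrow\CC_p$. Consider a CM field $K$ with maximal totally real subfield $F$ and complex conjugation $c$, subject to Katz' condition
\begin{enumerate}
\item[\textbf{(ord)}] all $p$-adic primes of $F$ are split in $K/F$.
\end{enumerate}
Choose a $p$-adic CM type $\Sigma$, so that the set of $p$-adic primes of $K$ is $\Sigma\sqcup\Sigma^c$. Let $\chi$ be a non-trivial ray class character of $K$ whose order and conductor are prime to $p$, and put
\[
E:=\{v\in\Sigma^c \mid \chi(G_{K_v})=\{1\}\},\qquad e:=\#E .
\]
Each prime in $E$ contributes to the interpolation formula for the Katz $p$-adic $L$-function $\LKatz$ (see \cite{Katz78,HT93}) an Euler factor that vanishes at the trivial character. That character lies outside the range of interpolation, but one still expects a zero of order $e$ there. The question goes back to Hida and Tilouine \cite[\S1.5]{HT94}.

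B\"uy\"ukboduk and Sakamoto confirmed this expectation in \cite{BS1} under several conjectures, including the Rubin--Stark conjecture. In \cite{BS2} they proved its counterpart for the algebraic $p$-adic $L$-function $\Lalg$, assuming only the $\Sigma$-Leopoldt conjecture. The purpose of this note is to give a simpler proof of the latter theorem.

\subsection{Synopsis of results}
Let $\cO$ be the ring of integers of a finite unramified extension $\Phi$ of $\QQ_p$ containing the values of $\chi$. Write $\Gamma_\infty$ for the Galois group of the compositum of all $\ZZ_p$-extensions of $K$, and $\sA$ for the augmentation ideal of $\LL:=\cO[[\Gamma_\infty]]$. The element $\Lalg\in\LL$ is a generator of the Fitting ideal of an extended Selmer group; see Definition~\ref{def:selmer}.

Let $L/K$ be the extension cut out by $\chi$, and put $\cG:=\Gal(L/K)$. The \emph{$\Sigma$-Leopoldt conjecture for $L/K$} is the injectivity of
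\[
j_\Sigma\colon \cO_L^\times\otimes_\ZZ\ZZ_p\lra\prod_{w\mid\Sigma}\widehat{\cO_{L_w}^\times},
\]
where $w$ runs over the primes of $L$ above $\Sigma$ and the hat denotes $p$-adic completion.

\subsubsection{The total order of vanishing}
The result that we reprove is \cite[Theorems 1.1 and 1.2]{BS2}.

\begin{theorem}[Proposition~\ref{prop:lower} and Corollary~\ref{cor:upper}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[i)] Unconditionally, $\Lalg\in\sA^e$.
\item[ii)] Under the $\Sigma$-Leopoldt conjecture for $L/K$, we have $\Lalg\in\sA^e\setminus\sA^{e+1}$.
\end{enumerate}
\end{theorem}

The assumption that $\chi$ is non-trivial is also in force in \cite[\S3]{BS2}. It is necessary, since for the trivial character $e$ has to be replaced by $e-1$ (Remark~\ref{rem:trivial}). The consequence of Theorem~\ref{thm:main} for $\LKatz$ is recorded in Corollary~\ref{cor:katz}.

\subsubsection{A leading term formula}
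The proof gives more at no extra cost. For a $\ZZ_p[\cG]$-module $N$, put $N_\chi:=N\otimes_{\ZZ_p[\cG],\chi}\cO$. This functor is exact because $p\nmid\#\cG$, so the $\Sigma$-Leopoldt conjecture for $L/K$ implies that
\begin{enumerate}
\item[\Leo] the map $(j_\Sigma)_\chi\otimes_\cO\Phi$ is injective.
\end{enumerate}
Let $Y$ be the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $\Sigma$ and the conductor of $\chi$. In Lemma~\ref{lem:tower} we construct a $\ZZ_p$-extension $K_\Gamma/K$, unramified outside $\Sigma$, in which no prime of $\Sigma^c$ splits completely. Let $\Gamma$ be its Galois group and $\sA_\Gamma$ the augmentation ideal of $\LL_\Gamma:=\cO[[\Gamma]]$.

\begin{theorem}[Theorem~\ref{thm:factor}]\label{thm:leading}
For some generator $y$ of $\Fitt_\cO(Y_\chi)$, the image of $\Lalg$ in $\LL_\Gamma$ satisfies
\[
\Lalg|_\Gamma\equiv y\prod_{v\in E}(\Frob_v-1)\pmod{\sA_\Gamma^{e+1}} .
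\]
It vanishes to order exactly $e$ if and only if \Leo{} holds.
\end{theorem}

\subsubsection{Comparison with earlier work}
The proof of Theorem~\ref{thm:main}(ii) in \cite[\S\S2--3]{BS2} starts from derived base change and Euler characteristics of Selmer complexes. It computes two extended Selmer groups, pairs them by Nekov\'a\v{r}'s $p$-adic height, and invokes \cite[Proposition 11.7.6]{Nek} to relate the order of vanishing to the non-degeneracy of that pairing. A comparison of global and local Bockstein maps then identifies the discriminant of the pairing with an $\mathcal L$-invariant, which is finally evaluated along a $\ZZ_p$-extension unramified outside $\Sigma$.

We keep their choice of direction, but make it at the start. The dual of the extended Selmer group consists of cocycles $z$ together with a trivialization $a_v$ of $z$ at each $v\in\Sigma^c$. Along $\Gamma$ the coefficients are unramified at these primes, so a trivialization is just a solution of
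\[
z(\Frob_v)=(\chi(\Frob_v)\Frob_v-1)\,a_v .
\]
Forgetting the $a_v$ removes one Euler factor for each $v$, and class field theory computes what remains at the trivial character. None of the other steps above is needed.

Several ideas here are borrowed. The lower bound is obtained as in \cite[Proposition 2.15]{BS2}, in dual form. Removing Euler factors in a special direction is the principle behind ``improved'' $p$-adic $L$-functions, as in Greenberg--Stevens \cite{GS93}. The closest instance is due to Betina and Hsieh, who factor the analytic function $\LKatz$ in this way using Eisenstein measures \cite[Theorem 1.1]{BH}. They deduce the non-vanishing of the improved function from Leopoldt hypotheses and a divisibility in the main conjecture. Theorem~\ref{thm:factor} is an algebraic analogue of their result, and Lemma~\ref{lem:cft}(ii) is a form of \cite[Lemma 2.1]{BH}. That local invariants account for trivial zeros of extended Selmer groups is a theme of \cite{Nek}. The normalization of cocycles in \S\ref{subsec:cocycles} is familiar from Ribet's method, and the type norm in \S\ref{subsec:tower} comes from the classical theory of complex multiplication.

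We do not revisit the results of \cite{BS2} on heights along arbitrary $\ZZ_p$-extensions or on Rankin--Selberg products.

\subsection{Notation and set up}
Let $S$ consist of the primes of $K$ dividing $p$ or the conductor of $\chi$, and put $S':=S\setminus\Sigma^c$. Write $G:=G_{K,S}$ and $G':=G_{K,S'}$ for the Galois groups of the maximal extensions of $K$ unramified outside $S$ and $S'$. For $v\in S$ we fix a map $G_v:=G_{K_v}\to G$, and denote by $I_v$ the inertia group and by $\Frob_v$ a Frobenius element. The kernel of $G\to G'$ is the closed normal subgroup generated by the $I_v$ with $v\in\Sigma^c$. Put
\[
r:=[F:\QQ]=\sum_{v\in\Sigma}[K_v:\QQ_p].
\]

Cochains are always continuous. The Pontryagin dual $N^\vee$ of a $\LL$-module $N$ carries the action $(\lambda f)(x)=f(\lambda x)$, and $N[J]$ is the submodule killed by an ideal $J$. For finitely generated $N$ we have $(N/JN)^\vee=N^\vee[J]$.

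We use three elementary properties of initial Fitting ideals of finitely generated modules over a Noetherian ring $R$.
\begin{enumerate}
\item[(F1)] The image of $\Fitt_R(N)$ in $R/J$ is $\Fitt_{R/J}(N/JN)$.
\item[(F2)] If $N$ surjects onto $(R/J)^n$, then $\Fitt_R(N)\subset J^n$.
\item[(F3)] If $0\to N'\to N\to\bigoplus_{i=1}^nR/(x_i)\to0$ is exact, then $\Fitt_R(N)=x_1\cdots x_n\Fitt_R(N')$.
\end{enumerate}
To see (F3), write relations as rows. Then $N$ is presented by $\left(\begin{smallmatrix}P&0\\ \ast&D\end{smallmatrix}\right)$, where $P$ presents $N'$ and $D=\mathrm{diag}(x_1,\dots,x_n)$. A non-zero minor that uses all the columns must use the last $n$ rows.

\section{Selmer complexes and cocycles}

In this section we recall the definition of $\Lalg$, describe the dual of the extended Selmer group by cocycles, and read off the lower bound.

\subsection{Definition of the Selmer complex}
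Let $\rho\colon G\to\LL^\times$ be the product of $\chi$ and the tautological character $G\to\Gamma_\infty\subset\LL^\times$. Let $\TT_\infty:=\LL(\rho^{-1})(1)$. Its Cartier dual
\[
A:=\TT_\infty^\vee(1)
\]
is the discrete module $\LL^\vee$, on which $g\in G$ acts as multiplication by $\rho(g)$.

For a subset $P\subset S$ and a topological $G$-module $N$, let $H^i(G,P;N)$ denote the cohomology of
\begin{equation}\label{eq:cone}
\Cone\Bigl(C^\bullet(G,N)\lra\bigoplus_{v\in P}C^\bullet(G_v,N)\Bigr)[-1].
\end{equation}

\begin{definition}\label{def:selmer}
Put $M:=H^2(G,S';\TT_\infty)$ and $\fF:=\Fitt_\LL(M)$. The algebraic Katz $p$-adic $L$-function $\Lalg$ is a generator of $\fF$.
\end{definition}

The module $M$ is the group $\widetilde H^2_{\rm f}(G_{K,S},\TT_\infty,\Delta_\Sigma)$ of \cite[\S2.2]{BS2}. Indeed, the local condition $\Delta_\Sigma$ is the full local complex at $\Sigma^c$, zero at $\Sigma$, and unramified at the remaining primes $v\in S$. At those primes $I_v$ acts on $\TT_\infty$ through $\chi^{-1}|_{I_v}\neq1$, so $\TT_\infty^{I_v}=0$ and the unramified condition is zero too. Cancelling the acyclic cones of the identity at $\Sigma^c$ leaves \eqref{eq:cone} with $P=S'$.

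\subsection{Duality and normalized cocycles}\label{subsec:cocycles}
We use Poitou--Tate duality in the following form. It is the case of \cite[Theorem 6.3.4]{Nek} in which every local condition is either zero or the full local complex.

\begin{theorem}[Poitou--Tate duality]\label{thm:PT}
Let $T$ be a free $\LL$-module of finite rank with a continuous $\LL$-linear action of $G$, and let $P\subset S$. The Pontryagin dual of the finitely generated $\LL$-module $H^i(G,P;T)$ is isomorphic to $H^{3-i}(G,S\setminus P;T^\vee(1))$.
\end{theorem}

Since $\chi$ has order prime to $p$ and $\rho\equiv\chi \pmod{\sA}$, we have
\begin{equation}\label{eq:unit}
\rho(g)-1\in\LL^\times\quad\text{whenever }\chi(g)\neq1 .
\end{equation}
Fix $\tau\in G$ with $\chi(\tau)\neq1$.

\begin{definition}
For a $\LL$-submodule $B\subset A$, let $Z(B)$ be the $\LL$-module of pairs $(z,(a_v)_{v\in\Sigma^c})$, where $z\colon G\to B$ is a $1$-cocycle and $a_v\in B$, such that $z(\tau)=0$ and
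\begin{equation}\label{eq:local}
z(g)=(\rho(g)-1)a_v\qquad\text{for all }v\in\Sigma^c\text{ and }g\in G_v .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cocycles}
For every ideal $J\subset\LL$ we have $(M/JM)^\vee\cong Z(A[J])$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:PT} gives $M^\vee\cong H^1(G,\Sigma^c;A)$. By \eqref{eq:cone}, this is the module of all $A$-valued pairs $(z,(a_v))$ satisfying \eqref{eq:local}, modulo the pairs
\[
\bigl(g\mapsto(\rho(g)-1)a,\ (a)_{v\in\Sigma^c}\bigr),\qquad a\in A .
\]
By \eqref{eq:unit}, each class contains exactly one pair with $z(\tau)=0$. Hence $M^\vee\cong Z(A)$. A pair is killed by $J$ precisely when all its values lie in $A[J]$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\fF\subset\sA^e$.
\end{proposition}

\begin{proof}
For $v\in E$, the group $G_v$ acts trivially on $A[\sA]=(\LL/\sA)^\vee$. So $Z(A)$ contains every pair with $z=0$, with $a_v\in A[\sA]$ for $v\in E$, and with $a_v=0$ for $v\notin E$. Dually, $M$ surjects onto $(\LL/\sA)^e$. Now apply (F2).
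\end{proof}

\begin{remark}
Our proofs concern the ideal $\fF$ and never use that it is principal. That fact only justifies the notation $\Lalg$, and the standard reason for it (cf.\ \cite[\S2.2]{BS2}) is as follows. The complex defining $M$ is perfect and commutes with derived reduction modulo the maximal ideal of $\LL$ \cite[Proposition 1.6.5]{FK}. As $S'$ and $\Sigma^c$ are non-empty, the reduction has no $H^0$ and, by duality, no $H^3$. Its Euler characteristic is $-r+r=0$ by Tate's formulas. A minimal free model is therefore of the form $\LL^n\to\LL^n$ in degrees $1$ and $2$, and its determinant generates $\fF$.
\end{remark}

\section{Euler factors and exceptional zeros}

Our aim in this section is the upper bound. We construct $K_\Gamma$, split off the Euler factors along it, and evaluate the remaining factor at the trivial character.

\subsection{A $\ZZ_p$-extension unramified outside $\Sigma$}\label{subsec:tower}
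The following lemma makes explicit the extension chosen in the proof of \cite[Lemma 3.24]{BS2}.

\begin{lemma}\label{lem:tower}
There is a $\ZZ_p$-extension $K_\Gamma/K$, unramified outside $\Sigma$, such that $\Frob_v\neq1$ in $\Gamma:=\Gal(K_\Gamma/K)$ for every finite prime $v\notin\Sigma$.
\end{lemma}

\begin{proof}
For $\alpha\in K^\times$ put $\nu(\alpha):=\prod_\sigma\sigma(\alpha)$, the product being over the embeddings $\sigma\colon K\hookrightarrow\overline\QQ$ for which $\iota_p\sigma$ induces a prime in $\Sigma$. Exactly one member of each pair $\{\sigma,\sigma c\}$ occurs, and so
\[
\iota_p\nu(\alpha)=\prod_{v\in\Sigma}N_{K_v/\QQ_p}(\alpha),\qquad
|\iota_\infty\nu(\alpha)|^2=N_{K/\QQ}(\alpha),\qquad
\nu|_{F^\times}=N_{F/\QQ}.
\]
As $\cO_F^\times$ has finite index in $\cO_K^\times$, the last identity shows that $\nu$ sends units to roots of unity. Let $h$ be the class number of $K$. We obtain a well-defined homomorphism on the fractional ideals prime to $\Sigma$ by setting
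\[
\ell(\mathfrak a):=\log_p\iota_p\nu(\alpha)\in\ZZ_p,\qquad\text{where }\mathfrak a^h=(\alpha).
\]
If $n\geq 1$ and $\beta\in K^\times$ lies in $1+p^n\cO_{K_v}$ for all $v\in\Sigma$, then $\ell((\beta))\in p^n\ZZ_p$ by the first identity. Thus $\ell$ modulo $p^n$ factors through a ray class group with modulus supported on $\Sigma$. Class field theory now gives a continuous homomorphism $\lambda\colon G_K\to\ZZ_p$, unramified outside $\Sigma$, with $\lambda(\Frob_v)=\ell(v)$ for $v\notin\Sigma$.

If $v\notin\Sigma$ and $v^h=(\alpha)$, then $|\iota_\infty\nu(\alpha)|^2=(Nv)^h>1$. Hence $\iota_p\nu(\alpha)\in\ZZ_p^\times$ is not a root of unity, and $\ell(v)\neq0$. Take for $K_\Gamma$ the fixed field of $\ker\lambda$.
\end{proof}

\subsection{Removing the Euler factors}
Let $J_\Gamma:=\ker(\LL\to\LL_\Gamma)$ and $A_\Gamma:=A[J_\Gamma]=\LL_\Gamma^\vee$. Both $\chi$ and $K_\Gamma/K$ are unramified at $\Sigma^c$, so $G$ acts on $A_\Gamma$ through $G'$. For $v\in\Sigma^c$ let
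\[
\varepsilon_v:=\chi(\Frob_v)\Frob_v-1\in\LL_\Gamma
\]
be the image of $\rho(\Frob_v)-1$. If $v\notin E$, then $\varepsilon_v$ is a unit by \eqref{eq:unit}. Write $\LL_\Gamma=\cO[[t]]$, with $1+t$ a topological generator of $\Gamma$. If $v\in E$, then Lemma~\ref{lem:tower} gives
\begin{equation}\label{eq:simple}
\varepsilon_v=(1+t)^{n_v}-1\equiv n_vt \pmod{t^2}\qquad\text{with }0\neq n_v\in\ZZ_p .
\end{equation}
In particular, no $\varepsilon_v$ is zero.

\begin{definition}
For a $\LL$-submodule $B\subset A_\Gamma$, let $Z'(B)$ be the module of $1$-cocycles $z\colon G'\to B$ with $z(\tau)=0$. Put $X:=Z'(A_\Gamma)^\vee$.
\end{definition}

\begin{proposition}\label{prop:euler}
There is an exact sequence of finitely generated $\LL_\Gamma$-modules
\[
0\lra X\lra M/J_\Gamma M\lra\bigoplus_{v\in\Sigma^c}\LL_\Gamma/(\varepsilon_v)\lra0 .
\]
\end{proposition}

\begin{proof}
Let $(z,(a_v))\in Z(A_\Gamma)$. The elements $g\in G$ that act trivially on $A_\Gamma$ and satisfy $z(g)=0$ form a closed normal subgroup. By \eqref{eq:local}, it contains the image of $I_v$ for every $v\in\Sigma^c$. Hence $z$ factors through $G'$, that is, $z\in Z'(A_\Gamma)$.

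Conversely, let $z\in Z'(A_\Gamma)$ and $a_v\in A_\Gamma$. Both sides of \eqref{eq:local} are then cocycles on $G_v/I_v$, which is topologically generated by $\Frob_v$. So \eqref{eq:local} holds at $v$ if and only if
\[
z(\Frob_v)=\varepsilon_va_v .
\]
Multiplication by $\varepsilon_v$ is injective on the domain $\LL_\Gamma$, hence surjective on $A_\Gamma$. This equation can therefore always be solved for $a_v$, and forgetting the $a_v$ gives an exact sequence
\[
0\lra\bigoplus_{v\in\Sigma^c}A_\Gamma[\varepsilon_v]\lra Z(A_\Gamma)\lra Z'(A_\Gamma)\lra0 .
\]
Take Pontryagin duals and use Lemma~\ref{lem:cocycles}.
\end{proof}

\begin{lemma}\label{lem:cft}\leavevmode
\begin{enumerate}
\item[i)] We have $X/\sA_\Gamma X\cong Y_\chi$.
\item[ii)] The module $Y_\chi$ is finite if and only if \Leo{} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $W:=A[\sA]$, which is $\cO^\vee$ with $G'$ acting through $\chi$. Then
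\[
(X/\sA_\Gamma X)^\vee=Z'(W)\cong H^1(G',W)\cong\Hom_\cG(Y,W)=(Y_\chi)^\vee .
\]
The first isomorphism holds because, by \eqref{eq:unit}, each class contains exactly one cocycle vanishing at $\tau$. The second is inflation--restriction for $L/K$, which is unramified outside $S'$ and has degree prime to $p$.

ii) Class field theory provides an exact sequence of $\ZZ_p[\cG]$-modules
\[
\cO_L^\times\otimes\ZZ_p\lra\prod_{w\mid S'}\widehat{\cO_{L_w}^\times}\lra Y\lra\mathrm{Cl}(L)\otimes\ZZ_p\lra0 .
\]
The class group and the factors with $w\nmid p$ are finite, so
\begin{equation}\label{eq:coker}
Y\otimes_{\ZZ_p}\QQ_p\cong\operatorname{coker}(j_\Sigma)\otimes_{\ZZ_p}\QQ_p .
\end{equation}
Thus $Y_\chi$ is finite if and only if $(j_\Sigma)_\chi\otimes\Phi$ is surjective. It remains to see that the source and target of this map both have dimension $r$. The $r$ infinite places of $K$ are complex, so Dirichlet's unit theorem gives $(\cO_L^\times\otimes\QQ)\oplus\QQ\cong\QQ[\cG]^r$. As $\chi$ is non-trivial, this settles the source. For the target, the $p$-adic logarithm and the normal basis theorem give
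\[
\Bigl(\prod_{w\mid\Sigma}\widehat{\cO_{L_w}^\times}\Bigr)\otimes_{\ZZ_p}\QQ_p\cong\prod_{v\in\Sigma}L\otimes_KK_v\cong\QQ_p[\cG]^r .\qedhere
\]
\end{proof}

\subsection{The order of vanishing}
Let $\fF|_\Gamma$ denote the image of $\fF$ in $\LL_\Gamma$.

\begin{theorem}\label{thm:factor}
We have
\[
\fF|_\Gamma=\Fitt_{\LL_\Gamma}(X)\cdot\prod_{v\in E}(\Frob_v-1),
\]
and the augmentation maps $\Fitt_{\LL_\Gamma}(X)$ onto $\Fitt_\cO(Y_\chi)$. Moreover, $\fF|_\Gamma\not\subset\sA_\Gamma^{e+1}$ if and only if \Leo{} holds.
\end{theorem}

\begin{proof}
The factorization follows from Proposition~\ref{prop:euler}, (F1) and (F3), since $\varepsilon_v$ is a unit for $v\notin E$. The second assertion follows from Lemma~\ref{lem:cft}(i) and (F1). By \eqref{eq:simple}, the product over $E$ vanishes to order exactly $e$ at $t=0$. Hence $\fF|_\Gamma\not\subset(t^{e+1})$ if and only if $\Fitt_\cO(Y_\chi)\neq0$, that is, if and only if $Y_\chi$ is finite. We conclude by Lemma~\ref{lem:cft}(ii).
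\end{proof}

\begin{corollary}\label{cor:upper}
Assume \Leo, as is the case under the $\Sigma$-Leopoldt conjecture for $L/K$. Then $\fF\subset\sA^e$ and $\fF\not\subset\sA^{e+1}$. In other words, $\Lalg\in\sA^e\setminus\sA^{e+1}$.
\end{corollary}

\begin{proof}
The containment is Proposition~\ref{prop:lower}. If $\fF$ were contained in $\sA^{e+1}$, then $\fF|_\Gamma$ would be contained in $\sA_\Gamma^{e+1}$, contrary to Theorem~\ref{thm:factor}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:leading} follows on taking for $y$ the constant term of $\Lalg|_\Gamma\big/\prod_{v\in E}(\Frob_v-1)$, a power series that generates $\Fitt_{\LL_\Gamma}(X)$.

\begin{remark}\label{rem:trivial}
Suppose instead that $\chi$ is trivial, so that $L=K$ and $E=\Sigma^c$. Fix $v_0\in\Sigma^c$. Replace the normalization $z(\tau)=0$ by $a_{v_0}=0$ in the definition of $Z$, and by $z(\Frob_{v_0})=0$ in that of $Z'$. Lemma~\ref{lem:cocycles} holds as before, and the proofs of Propositions~\ref{prop:lower} and~\ref{prop:euler} apply with the summand at $v_0$ omitted. They give
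\[
\fF\subset\sA^{e-1},\qquad \fF|_\Gamma=\Fitt_{\LL_\Gamma}(X)\prod_{v\in E\setminus\{v_0\}}(\Frob_v-1).
\]
Cocycles with values in $W$ are now homomorphisms, so $X/\sA_\Gamma X\cong(Y/\ZZ_p\Frob_{v_0})\otimes_{\ZZ_p}\cO$. If $j_\Sigma$ is injective, then $Y$ has rank $r-(r-1)=1$ by \eqref{eq:coker}, and $\Frob_{v_0}$ has infinite order in $Y$ by Lemma~\ref{lem:tower}. In that case $X/\sA_\Gamma X$ is finite and $\fF\not\subset\sA^e$.
\end{remark}

\subsection{Katz' $p$-adic $L$-function}
Let $\ZZ_p^{\rm ur}$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and $\sA_{\rm ur}$ the augmentation ideal of $\ZZ_p^{\rm ur}[[\Gamma_\infty]]$. The Iwasawa Main Conjecture for $K$, as formulated in \cite[Conjecture 2.13]{BS2}, says that $\fF\,\ZZ_p^{\rm ur}[[\Gamma_\infty]]$ is generated by the image of $\LKatz$ under the involution $\gamma\mapsto\gamma^{-1}$. We recover \cite[Corollary 1.4]{BS2}, with only the $\chi$-part of the $\Sigma$-Leopoldt conjecture as a hypothesis.

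\begin{corollary}\label{cor:katz}
The Main Conjecture implies that $\LKatz\in\sA_{\rm ur}^e$. Together with \Leo, it implies that $\LKatz\notin\sA_{\rm ur}^{e+1}$.
\end{corollary}

\begin{proof}
A power series lies in the $n$th power of the augmentation ideal exactly when it has no terms of degree less than $n$, and this is unaffected by enlarging $\cO$ to $\ZZ_p^{\rm ur}$. The involution preserves $\sA_{\rm ur}$. The claims thus follow from Proposition~\ref{prop:lower} and Corollary~\ref{cor:upper}.
\end{proof}

\end{document}
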